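\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\RF}{L^{2}_{\mathtt{RF}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Logarithmic Integrability of Rademacher Fourier Series:\\
A Short Proof with the Optimal Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the small values of Fourier series with random signs.
The main result of Nishry's thesis, obtained with Nazarov and Sodin, bounds
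the $L^2$ norm of such a series by its $L^2$ norm on an arbitrary set $E$,
at the cost of a factor $\exp(C\log^{6}(2/\mu(E)))$. It implies that every
power of the logarithm of the series is integrable.

We give a short, self-contained proof of this result in its general form, in
which a random constant may be subtracted from the series. The proof also
lowers the power $6$ to $2$, which is optimal. This answers a question raised
in the thesis.
\end{abstract}

\section{Introduction}

By Jensen's formula, counting the zeros of a random Taylor series in a disk
amounts to averaging the logarithm of a random Fourier series over a circle.
For complex Gaussian coefficients the logarithm can be estimated at each point
separately. For random signs this is impossible, since the value at a given
point may be zero with positive probability. Nazarov, Nishry and Sodin
\cite{NNS} showed that the difficulty disappears after integration over the
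circle, whatever the sizes of the coefficients. Their theorem is the main
result of Nishry's thesis \cite{Ni}. There it leads to the solution of Kahane's
problem on the range of random Taylor series, and to the equidistribution of
the zeros of Rademacher entire functions. For later applications see, for
instance, \cite{DONV,Kaw}.

\subsection*{Contents of this note}

Section~\ref{sec:result} states the theorem, reviews earlier work and outlines
the argument. Section~\ref{sec:tools} proves the two known estimates that we
need. The proof of the theorem occupies Sections~\ref{sec:small}
and~\ref{sec:end}. Sharpness and some remaining questions are discussed in
Sections~\ref{sec:sharp} and~\ref{sec:open}. References are given only for
credit and comparison; the proofs do not rely on them.

\section{Background and the Main Result}\label{sec:result}

\subsection{Notation}

Let $m$ be the normalized Lebesgue measure on $\bbt=\bbr/\bbz$, and let
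$e(\theta)=e^{2\pi i\theta}$. The random variables $\xi_k$, $k\in\bbz$, are
independent uniform signs on a probability space $(\Omega,\Prob)$, and $\Ex$ is
the expectation. Put $Q=\Omega\times\bbt$ and $\mu=\Prob\times m$. The space
$\RF\subset L^2(Q)$ consists of the \emph{Rademacher Fourier series}
\[
f(\omega,\theta)=\sum_{k\in\bbz}a_k\xi_k(\omega)e(k\theta),\qquad
a_k\in\bbc,\qquad \|f\|_2^2=\sum_{k\in\bbz}|a_k|^2<\infty .
\]
For a fixed $\theta$ the series is summed in $L^2(\Omega)$. A \emph{random
constant} is a measurable function of $\omega$ alone; it may depend on the
signs in any way. The \emph{number of terms} of a polynomial is the number of
its non-zero coefficients. All sets are measurable, and $C,c$ are positive
numerical constants whose values may change from line to line.

\subsection{The result}

\begin{thm}\label{thm:main}
Let $f\in\RF$, let $b\in L^\infty(\Omega)$ be a random constant, and let
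$E\subset Q$ have positive measure. Then
\[
\|f\|_2\le\|b\|_\infty+
\exp\left(C\log^{2}\frac{2}{\mu(E)}\right)\|f-b\|_{L^2(E)} .
\]
In particular, if $\|b\|_\infty\le\frac12\|f\|_2$, then (with a larger $C$)
\begin{equation}\label{eq:main}
\int_Q|f|^2\dd\mu\le
\exp\left(C\log^{2}\frac{2}{\mu(E)}\right)\int_E|f-b|^2\dd\mu .
\end{equation}
\end{thm}

\begin{cor}\label{cor:log}
If $f\in\RF$, $\|f\|_2=1$, and $b$ is a random constant with
$\|b\|_\infty\le\frac12$, then
\[
\int_Q\bigl|\log|f-b|\bigr|^{q}\dd\mu\le(Cq)^{2q},\qquad q\ge1 .
\]
\end{cor}

Theorems 1 and 5 of \cite{Ni} (see also \cite[Theorem~2.1 and
Corollary~2.2]{NNS}) give these bounds with $\log^6$ in place of $\log^2$ and
$(Cq)^{6q}$ in place of $(Cq)^{2q}$, for $\|b\|_\infty<\frac1{20}\|f\|_2$.
Since $\log(2/\mu(E))\ge\log2$, they follow from the statements above.

\subsection{Background}

Inequalities of the form \eqref{eq:main} originate in Zygmund's work on
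lacunary series, and were made quantitative by Nazarov \cite{Na}. The proof in
\cite{NNS,Ni} carries Nazarov's method of small shifts over to random series.
The bilinear Khinchin inequality and a Hilbert--Schmidt estimate show that the
shifts of $f$ are almost linearly dependent. This yields an approximate
spectrum for $f$, and then a local approximation by exponential polynomials.
Nazarov's version of Tur\'an's lemma is used to enlarge the set $E$ a little,
and the whole process is iterated. An example shows that the power of the
logarithm must be at least $2$, and the optimal power is left as an open
problem in \cite[Part~II]{Ni}. We know of no other proof, and the power $6$ is
still the one used in the recent paper \cite{Kaw}.

Of this machinery we keep only the easiest case of the Tur\'an-type lemma, that
of integer frequencies on the whole circle.

The closest precedent for our argument is a lemma of O.~Nguyen and Vu
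\cite[Lemma~9.2]{NV}; see also Benatar, Borichev and Sodin
\cite[Appendix~B]{BBS}. For a random trigonometric polynomial with many large
coefficients, they use the Tur\'an-type lemma to discard the points where some
short signed sum of the terms is small, and apply a Hal\'asz-type inequality at
the remaining points. The first of our three cases is a variant of this idea:
we separate \emph{all} the signed sums of a few terms, after which it suffices
to count. Such counting is familiar for coefficients that decrease
geometrically, see e.g.\ \cite[Section~4]{DHNV}. Treating almost sparse
sequences of coefficients separately is a standard device in random matrix
theory \cite{RV}. What we add is the observation that these devices cover every
sequence in $\ell^2$, at the optimal scale, together with a reduction of a
general $b$ to $b=0$.

\subsection{An overview of the proof of Theorem~\ref{thm:main}}

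Let $\|f\|_2=1$. We want to show that $|f|\ge2^{-Cn^2}$ outside a set of
measure $C2^{-n}$. Call a coefficient large if its modulus exceeds a suitable
threshold of the form $2^{-Cn^2}$. There are three possibilities.
\begin{enumerate}
\item There are $n$ large coefficients. For most $\theta$, the $2^n$ choices of
their signs give well separated values of $f$, so at most one choice makes $f$
small.
\item The $\ell^2$ norm of the small coefficients is much greater than the
threshold. Then the corresponding part of the series is spread out, for every
$\theta$.
\item Neither holds. Then $f$ is very close to a polynomial with fewer than $n$
terms, and such a polynomial is seldom small, for every choice of signs.
\end{enumerate}
The random constant is removed afterwards, by passing to the differences
$f(\omega,\theta+t)-f(\omega,\theta)$, which again belong to $\RF$.

\section{The Basic Tools}\label{sec:tools}

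\subsection{A Tur\'an-type lemma}

The first lemma, and the idea of proving it by removing one term at a time, are
due to Nazarov \cite[Section~1.1]{Na}. The logarithmic derivative is estimated
as in the usual proof of Kolmogorov's theorem on conjugate functions.

\begin{lem}\label{lem:turan}
If $p$ is a trigonometric polynomial with at most $n$ terms and
$0<\delta\le1$, then
\[
m\bigl\{|p|<\delta^{2n}\|p\|_{L^2(\bbt)}\bigr\}\le3n\delta .
\]
\end{lem}

\begin{proof}
We use induction on $n$. If $p$ has at most one term, the set is empty.
Otherwise, after multiplying by some $e(k\theta)$, we may write
$p(\theta)=P(z)$, where $z=e(\theta)$ and $P$ is an algebraic polynomial of
degree $d\ge1$ with $P(0)\ne0$. Put
\[
P_+=\frac{zP'}{d},\qquad P_-=P-\frac{zP'}{d}.
\]
These operations multiply the coefficient of $z^k$ by $k/d$ and by $1-k/d$, so
each of $P_\pm$ has at most $n-1$ terms. One of them, call it $R$, satisfies
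$\|R\|\ge\frac12\|P\|$ in the norm of $L^2(\bbt)$. Hence, apart from the zeros
of $P$,
\[
\bigl\{|P|<\delta^{2n}\|P\|\bigr\}\subset
\bigl\{|R|<\delta^{2(n-1)}\|R\|\bigr\}\cup\bigl\{|2R/P|^{1/2}>1/\delta\bigr\}.
\]
By the induction hypothesis and Markov's inequality, it is enough to show that
\begin{equation}\label{eq:logder}
\int_\bbt|2P_\pm/P|^{1/2}\dd m\le3 .
\end{equation}

Let $\zeta$ run over the $d$ zeros of $P$, with multiplicity. For $|z|=1$,
\[
\frac{2P_\pm}{P}=1\pm\frac1d\sum_\zeta\frac{z+\zeta}{z-\zeta}
=1\pm\bigl(\overline{U}-V\bigr),
\]
where
\[
U(z)=\frac1d\sum_{|\zeta|<1}\frac{1+\bar\zeta z}{1-\bar\zeta z},\qquad
V(z)=\frac1d\sum_{|\zeta|\ge1}\frac{1+z/\zeta}{1-z/\zeta}.
\]
Unless it vanishes identically, $U$ is analytic with positive real part in
$\{|z|<1\}$, and so $|U|^{1/2}\le\sqrt2\,\re\sqrt U$ there. The mean value
property and Fatou's lemma give $\int_\bbt|U|^{1/2}\dd m\le\sqrt{2U(0)}$, and
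the same holds for $V$. Since $U(0)+V(0)=1$, the integral in \eqref{eq:logder}
is at most $1+\sqrt{2U(0)}+\sqrt{2V(0)}\le3$.
\end{proof}

\subsection{Sums with small coefficients}

The second lemma is a special case of the Kolmogorov--Rogozin inequality. We
prove it by Esseen's method \cite{Es}.

\begin{lem}\label{lem:esseen}
Let $c_k\in\bbc$ satisfy $|c_k|\le\eta$ and
$0<\sigma^2=\sum_k|c_k|^2<\infty$. Then for every $w\in\bbc$,
\[
\Prob\Bigl\{\Bigl|w+\sum_kc_k\xi_k\Bigr|\le\eta\Bigr\}\le\frac{8\eta}{\sigma}.
\]
\end{lem}

\begin{proof}
By scaling, let $\eta=1$. Multiplying everything by $i$ if necessary, we may
assume that the numbers $x_k=\re c_k$ satisfy $\sum x_k^2\ge\sigma^2/2$. Put
$X=\re w+\sum x_k\xi_k$. The function
\[
K(x)=\int_{-1}^1(1-|t|)\,e^{itx}\dd t=\frac{2(1-\cos x)}{x^2}
\]
is non-negative, and is at least $\frac12$ on $[-1,1]$. Since
$0\le\cos u\le e^{-u^2/2}$ for $|u|\le1$,
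\[
\Prob\{|X|\le1\}\le2\,\Ex K(X)\le2\int_{-1}^1\prod_k\cos(tx_k)\dd t
\le2\int_\bbr e^{-\sigma^2t^2/4}\dd t\le\frac8\sigma .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} -- The Set of Small Values}
\label{sec:small}

\begin{prop}\label{prop:small}
If $f\in\RF$ and $\|f\|_2=1$, then for every integer $n\ge1$,
\[
\mu\bigl\{|f|<2^{-24n^2}\bigr\}\le5\cdot2^{-n}.
\]
\end{prop}

\begin{proof}
Put $\tau=2^{-6n^2}$, so that the set in question is $Z=\{|f|<\tau^4\}$.
Lemma~\ref{lem:turan} with $\delta=8^{-n}$ shows that
\begin{equation}\label{eq:turan}
m\bigl\{|p|<\tau\|p\|_{L^2(\bbt)}\bigr\}\le3n\,8^{-n}
\qquad\text{if $p$ has at most $n$ terms.}
\end{equation}
Let $\Lambda=\{k:|a_k|>\tau^3\}$. Write $f=g+h$, where $g$ is the part of the
series with $k\in\Lambda$ and $h$ is the rest.

\medskip\noindent\emph{Case 1: $\#\Lambda\ge n$.}
Choose $S\subset\Lambda$ with $\#S=n$, and consider the non-random polynomials
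\[
p_\varepsilon(\theta)=\sum_{k\in S}\varepsilon_ka_ke(k\theta),\qquad
\varepsilon\in\{-1,0,1\}^S,\quad\varepsilon\ne0 .
\]
There are fewer than $3^n$ of them, and each has norm greater than $\tau^3$. By
\eqref{eq:turan}, the set $B=\bigcup_\varepsilon\{|p_\varepsilon|<\tau^4\}$
satisfies
\[
m(B)\le3^n\cdot3n\,8^{-n}=3n\left(\tfrac34\right)^n2^{-n}\le4\cdot2^{-n}.
\]
Fix $\theta\notin B$ and condition on the signs $\xi_k$ with $k\notin S$. Two
different choices of $(\xi_k)_{k\in S}$ give values of $f$ whose difference is
$2p_\varepsilon(\theta)$ for some $\varepsilon\ne0$, and hence has modulus at
least $2\tau^4$. So at most one of the $2^n$ choices gives $|f|<\tau^4$.
Therefore $\mu(Z)\le m(B)+2^{-n}\le5\cdot2^{-n}$.

\medskip\noindent\emph{Case 2: $\|h\|_2\ge\tau^2$.}
Fix $\theta$ and condition on the signs $\xi_k$ with $k\in\Lambda$. Apply
Lemma~\ref{lem:esseen} to the coefficients $c_k=a_ke(k\theta)$,
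$k\notin\Lambda$, with $w=g(\omega,\theta)$, $\eta=\tau^3$ and
$\sigma=\|h\|_2$. After integration this gives $\mu(Z)\le8\tau\le2^{-n}$.

\medskip\noindent\emph{Case 3: $\#\Lambda<n$ and $\|h\|_2<\tau^2$.}
For every $\omega$, the polynomial $g(\omega,\cdot)$ has fewer than $n$ terms,
and its norm in $L^2(\bbt)$ is $(1-\|h\|_2^2)^{1/2}\ge\frac12$. At each point
of $Z$, either $|g|<\tau/2$ or $|h|>\tau/4$. By \eqref{eq:turan} and
Chebyshev's inequality,
\[
\mu(Z)\le3n\,8^{-n}+16\tau^2\le2\cdot2^{-n}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} -- The Distribution Inequality}
\label{sec:end}

Throughout this section $\alpha=\mu(E)$.

\subsection{The case $b=0$}

Take $n=\lceil\log_2(10/\alpha)\rceil$. By Proposition~\ref{prop:small}, we
have $|f|\ge2^{-24n^2}\|f\|_2$ on a subset of $E$ of measure at least
$\alpha/2$. Hence, for all $f\in\RF$ and all sets $E$ of positive measure,
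\begin{equation}\label{eq:zero}
\|f\|_2\le D(\mu(E))\,\|f\|_{L^2(E)},\qquad
D(x)=\exp\left(C_0\log^2\frac2x\right),
\end{equation}
where $C_0$ is a numerical constant. Note that $D$ decreases on $(0,1]$.

\subsection{Removing the random constant}

Put $I=\|f-b\|_{L^2(E)}$ and
$s=\|f-a_0\xi_0\|_2=\bigl(\sum_{k\ne0}|a_k|^2\bigr)^{1/2}$. We first bound $s$,
and then $|a_0|$.

For $t\in\bbt$, let $f_t(\omega,\theta)=f(\omega,\theta+t)$ and
$E(t)=\{(\omega,\theta)\in E:(\omega,\theta+t)\in E\}$. Writing
$E_\omega\subset\bbt$ for the sections of $E$, we get from Fubini's theorem and
the Cauchy--Schwarz inequality
\[
\int_\bbt\mu(E(t))\dd t=\int_\Omega m(E_\omega)^2\dd\Prob(\omega)\ge\alpha^2 .
\]
Since $\mu(E(t))\le\alpha$, the set $T=\{t:\mu(E(t))\ge\alpha^2/2\}$ has
measure at least $\alpha/2$.

The function $f_t-f$ belongs to $\RF$ and has coefficients $a_k(e(kt)-1)$. It
equals $(f_t-b)-(f-b)$, and $b$ does not depend on $\theta$, so its norm in
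$L^2(E(t))$ is at most $2I$. Applying \eqref{eq:zero} to $f_t-f$ and $E(t)$, we
obtain
\begin{equation}\label{eq:shift}
\sum_{k\ne0}|a_k|^2\,|e(kt)-1|^2\le4D(\alpha^2/2)^2I^2,\qquad t\in T .
\end{equation}
For each $k\ne0$ we have $|e(kt)-1|\ge4\dist(kt,\bbz)\ge\alpha/2$ outside a set
of $t$'s of measure $\alpha/4$. Thus $\int_T|e(kt)-1|^2\dd t\ge\alpha^3/16$,
and integrating \eqref{eq:shift} over $T$ gives
\[
s\le8\alpha^{-3/2}D(\alpha^2/2)\,I .
\]

Next, $|a_0|-\|b\|_\infty\le|a_0\xi_0-b|$ almost everywhere, so
\[
|a_0|-\|b\|_\infty\le\alpha^{-1/2}\|a_0\xi_0-b\|_{L^2(E)}
\le\alpha^{-1/2}(I+s).
\]
Together, the last two estimates give
\[
\|f\|_2\le|a_0|+s\le\|b\|_\infty+17\alpha^{-2}D(\alpha^2/2)\,I .
\]
Since $D(\alpha^2/2)=\exp\bigl(4C_0\log^2(2/\alpha)\bigr)$, this proves
Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary~\ref{cor:log}}

Let $u>0$ and $E=\{|f-b|<e^{-u}\}$. If $\mu(E)>0$, then \eqref{eq:main} gives
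$2u\le C\log^2(2/\mu(E))$, that is, $\mu(E)\le2e^{-c\sqrt u}$. By Chebyshev's
inequality, $\mu\{|f-b|>e^u\}\le\frac94e^{-2u}$. Hence
$\mu\bigl\{\bigl|\log|f-b|\bigr|>u\bigr\}\le Ce^{-c\sqrt u}$, and
\[
\int_Q\bigl|\log|f-b|\bigr|^q\dd\mu
\le Cq\int_0^\infty u^{q-1}e^{-c\sqrt u}\dd u
=Cc^{-2q}\,\Gamma(2q+1).
\]
For $q\ge1$ the right-hand side is at most $(Cq)^{2q}$, with a larger $C$.\qed

\section{On the power $2$ in Theorem~\ref{thm:main}}\label{sec:sharp}

The following variant of the example in \cite[Part~II]{Ni} shows that the power
$2$ cannot be lowered, even for $b=0$. Let
\[
f=\sum_{k=0}^N\binom Nk\xi_ke(k\theta),\qquad
E=\bigl\{\xi_k=(-1)^k\text{ for }0\le k\le N\bigr\}\times[0,2^{-N-3}].
\]
Then $\|f\|_2\ge1$ and $\mu(E)=2^{-2N-4}$, while
$|f|=|1-e(\theta)|^N\le2^{-N^2}$ on $E$. So the factor in \eqref{eq:main} must
be at least $4^{N^2}\ge\exp\bigl(c\log^2(2/\mu(E))\bigr)$.

For the function $f/\|f\|_2$ and $q=N$, the integral in
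Corollary~\ref{cor:log} is at least $2^{-2N-4}(N^2\log2)^N\ge(cq)^{2q}$. Thus
the corollary is also sharp, up to the value of $C$.

\section{Some remaining problems}\label{sec:open}

Our proof changes individual signs, so, unlike the method of small shifts, it
says nothing about non-random lacunary series.

It also does not settle the question from \cite[Part~II]{Ni} on
`half-Rademacher' series, in which only the negative frequencies carry random
signs. Cases 1 and 2 of Proposition~\ref{prop:small} are unaffected when an
arbitrary non-random function of $\theta$ is added to $f$. What is missing is a
substitute for Case 3.

\end{document}
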